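\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\Tr}{\mathsf{Tr}}

\title{Shorter Seeds for Pseudorandom Generators\\ from Any One-Way Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every one-way function on $n$ bits yields a pseudorandom generator, and a central
question is how short the seed can be. The best bound known is
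$O(\alpha n^3/\log n)$, for any $\alpha=\omega(1)$ (Mazor and Pass, 2023). We reduce it
to $O(\alpha n^3/\log^3 n)$ by a uniform, fully black-box construction.

This is one end of a trade-off between seed length and running time, whose savings
are polynomial for harder functions. Allow the generator a running time that is an
arbitrarily small power of its security. Then hardness $2^{n^\gamma}$ with
$\gamma<1/2$ gives security $2^{\Omega(n^\gamma)}$ with seed length
$O(n^{3-3\gamma})$, where $\tilde O(n^{3-\gamma})$ was known. Exponential hardness
gives exponential security with seed length $\tilde O(n^{3/2})$, where $O(n^2)$ was
known. With a fixed public key of $O(n^2)$ bits, the seed length in this case drops to
the optimal $O(n)$.

The main tool is a regularization lemma. We iterate the function $2^{O(L)}$ times and
erase a geometrically distributed number of extra bits at each step. The input length
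stays linear, while the entropy lost in the worst step follows a known law of width
$n/L$, of which only the location depends on the function. Whether seed length
$n^{3-\Omega(1)}$ is possible for a polynomial-time black-box construction remains open.
\end{abstract}

\section{Introduction}

\subsection{Background on the Seed Length of Pseudorandom Generators}

H\aa stad, Impagliazzo, Levin, and Luby~\cite{HILL} proved that pseudorandom generators
exist if one-way functions do. The main measure of such a construction is its
\emph{seed length} as a function of the input length $n$ of the one-way function, since
this determines how much of the security survives. One-way permutations give seed
length $O(n)$~\cite{BM,Yao,GL}. Whether arbitrary one-way functions can match this is a
long-standing question (see~\cite[Section~7.2]{Vad}).

The known bounds fell to $\tilde O(n^8)$~\cite{Hol}, $\tilde O(n^7)$~\cite{HHR11}, and
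$\tilde O(n^4)$~\cite{HRV}, and then to $\tilde O(n^3)$ in the work of Vadhan and
Zheng~\cite{VZ}. Mazor and Pass saved two further logarithmic factors. To our knowledge,
theirs is the best bound so far.

\begin{theorem}[\cite{MP}]\label{thm:mp}
For every efficiently computable $\alpha=\omega(1)$, a one-way function on $n$ bits
yields a pseudorandom generator with seed length $O(\alpha n^3/\log n)$.
\end{theorem}

The cubic bound comes from the irregularity of the function $f$. The entropy
$\log|f^{-1}(f(x))|$ that $f$ loses on a random input can fluctuate by $\Theta(n)$ bits.
If $f$ is $2^d$-hard, each evaluation gains only about $d$ bits of pseudoentropy. So one
evaluates $f$ on $t$ independent inputs, until the total gain $td$ exceeds the total
fluctuation, which is $n\sqrt{\kappa t}$ at failure probability $2^{-\kappa}$. Up to
logarithmic factors, the seed length of~\cite{VZ,MP} is therefore
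\begin{equation}\label{eq:old}
 n\cdot t= n\cdot\kappa\cdot (n/d)^2 .
\end{equation}
For exponentially hard functions, this agrees with an earlier result of Haitner, Harnik,
and Reingold.

\begin{theorem}[\cite{HHR06}]\label{thm:hhr}
A $2^{\Omega(n)}$-hard one-way function yields a $2^{\Omega(n)}$-secure generator with
seed length $O(n^2)$.
\end{theorem}

Much more is known when the fluctuation is assumed away. The \emph{randomized iterate}
of Goldreich, Krawczyk, and Luby~\cite{GKL} alternates $f$ with hash functions, and gives
seed length $O(n\log n)$ for regular functions~\cite{HHR11}. Yu, Gu, Li, and
Weng~\cite{YGLW} extended this to \emph{weakly regular} functions, for which the largest
preimage size that occurs with non-negligible probability occurs with noticeable
probability. An arbitrary function need not have such a cut-off.

On the negative side, black-box constructions need $\Omega(n/\log n)$ calls to
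$f$~\cite{HS}, and flattening a general distribution while keeping track of its Shannon
entropy needs $\Omega(n^2)$ calls~\cite{CGVZ}. Neither result prevents us from using more
calls to obtain a shorter seed.

\subsection{Our Contributions}

We show that the fluctuation of an \emph{arbitrary} function can be reduced from $n$ to
$n/L$ in time $2^{O(L)}$, while the input length stays $O(n)$. Apart from lower-order
terms, this divides \eqref{eq:old} by $L^2$ (Theorem~\ref{thm:main}). The consequences
are as follows.
\begin{itemize}
\item Every one-way function yields a polynomial-time generator with seed length
$O(\alpha n^3/\log^3 n)$, for any $\alpha=\omega(1)$ (Corollary~\ref{cor:poly}). This
improves Theorem~\ref{thm:mp} by a factor of $\log^2 n$. The construction and the
reduction are uniform and fully black-box.
\item For $\gamma<1/2$, hardness $2^{n^\gamma}$ yields security $2^{\Omega(n^\gamma)}$
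with seed length $O(n^{3-3\gamma})$ (Corollary~\ref{cor:subexp}), whereas
\eqref{eq:old} gives $n^{3-\gamma}$. The time per output bit is an arbitrarily small
power of the security. Thus, when the output length $m$ is polynomially related to the
security, the generator runs in time $m^{1+\theta}$ for any constant $\theta>0$.
\item In the same sense, the seed length in Theorem~\ref{thm:hhr} drops to
$\tilde O(n^{3/2})$. If a public key of $O(n^2)$ bits is fixed in advance, it drops to
$O(n)$ (Corollary~\ref{cor:exp}). Linear length is optimal, since an attacker can try
all seeds. So in this regime the question of a linear seed has a positive answer.
\end{itemize}
We do not settle the general question. In polynomial time the exponent remains $3$, and
our generator makes polynomially more calls to $f$ than the $\tilde O(n^3)$
of~\cite{VZ,MP}. The polynomial savings in the last two items use running time that is
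superpolynomial in $n$, which the earlier constructions do not need.

\subsection{Regularization Lemma}

All three results rest on the following statement.

\begin{theorem}[Regularization Lemma, informally stated]\label{thm:informal}
From any $f:\zo^n\to\zo^n$ and any $L\le n$, one can build a keyed function $F$ on
$\ell=O(n)$ bits that makes $2^{O(L)}$ calls to $f$. For almost every key, each input $u$
can be assigned a \emph{loss} $\Lambda(u)$ such that:
\begin{enumerate}
\item for uniform $u$, the loss has approximately a Gumbel distribution of width $n/L$,
and only the location of this distribution depends on $f$;
\item $F(u)$ typically has at most $2^{\Lambda(u)+O(L)}$ preimages;
\item if $f$ is $2^d$-hard, then $u$ can be recovered from $F(u)$ with probability at
most about $2^{-\Lambda(u)-d+O(L)}$.
\end{enumerate}
\end{theorem}

The precise version is Theorem~\ref{thm:reg}. It makes no assumption on the preimage
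sizes of $f$, and the construction needs no advice about them.

\subsection{Example Application}

We sketch the linear seed for a $2^{\delta n}$-hard function. Take $L=\theta n$ for a
constant $\theta\ll\delta$, so that the loss has constant width. For independent uniform
$u$ and $u'$, the losses $\Lambda(u)$ and $\Lambda(u')$ then differ by at most
$\delta n/10$, except with probability $2^{-\Omega(n)}$.

By Item~2, $F(u')$ has about $\ell-\Lambda(u')$ bits of min-entropy. By Item~3, $u$ has
$\Lambda(u)+\Omega(\delta n)$ bits of unpredictability given $F(u)$. The unknown location
cancels in the sum, so the pair $(u,F(u'))$ has $\ell+\Omega(\delta n)$ bits of
unpredictability given $F(u)$. The Goldreich--Levin theorem turns these into about as
many pseudorandom bits. We use $\ell$ of them as the next $u$, keep $F(u)$ as the next
$F(u')$, output the remaining bits, and repeat.

\section{Technical Overview}

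\subsection{Notation}

Logarithms are base $2$. We write $U$ for a uniform string, $\I[\cdot]$ for an indicator,
and $\Bin(t,\varphi)$ for a binomial random variable. For $f:\zo^n\to\zo^n$ and an
algorithm $I$, let
\[
\Inv_f(I):=\Pr_x\bigl[f(I(f(x)))=f(x)\bigr].
\]
The function $f$ is \emph{$S$-hard} if $\Inv_f(I)\le 1/S$ for every $I$ that runs in time
$S$. A generator is \emph{$S$-secure} if no algorithm that runs in time $S$ distinguishes
its output from uniform with advantage more than $1/S$. Unless we say otherwise, both
notions may be read uniformly or both nonuniformly. An oracle call takes unit time, and
the coins of a randomized oracle are supplied by the caller.

\subsection{Formal Statement of Results}

\begin{theorem}\label{thm:main}
There are a constant $C$ and uniform oracle algorithms $G$ and $R$ such that the
following holds for all sufficiently large $n$, all $m\ge1$, and all integers
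$4\log n\le L\le d\le\kappa\le n$. Let
\begin{equation}\label{eq:t}
\sigma:=\frac nL,\qquad
t:=\left\lceil C\left(\frac{\kappa\sigma^2}{d^2}
   +\frac{\kappa\sigma}{d}\log\frac{2\kappa\sigma}{d}\right)\right\rceil .
\end{equation}
\begin{enumerate}
\item $G^f(h,w)$ takes a key $h$ of $O(nL)$ bits and a string $w$ of $O(nt)$ bits, and
outputs $m$ bits in time $m\cdot2^{O(L)}$.
\item For every $f:\zo^n\to\zo^n$, all but a $2^{-n}$ fraction of the keys $h$ have the
following property. If $D$ distinguishes $G^f(h,U)$ from uniform with advantage at least
$\eps\ge Cmn2^{-\kappa}$, then $R^{f,D}$, given $h$ and $\eps$, runs in time
$\poly(2^d,m/\eps)$ and inverts $f$ with probability at least $1/\poly(2^d,m/\eps)$.
\end{enumerate}
\end{theorem}

The key may be made part of the seed. Indeed, suppose that $D$ has advantage
$\eps\ge2Cmn2^{-\kappa}$ for a random key, even when it is given the key. Then at least an
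$\eps/2-2^{-n}\ge\eps/4$ fraction of the keys satisfy Item~2 and give $D$ advantage at
least $\eps/2$, so $R$ can choose the key at random. The total seed length is then
$O(nt+nL)$.

In the corollaries, $f$ is a polynomial-time computable family of functions and $n$ is
its input length.

\begin{corollary}\label{cor:poly}
Let $\alpha(n)\to\infty$ be computable in time $\poly(n)$. If $f$ is one-way, then there
is a polynomial-time pseudorandom generator with seed length $O(\alpha n^3/\log^3n)$ and
any desired polynomial output length.
\end{corollary}

\begin{corollary}\label{cor:subexp}
Let $0<\gamma<1/2$ and let $f$ be $2^{n^\gamma}$-hard. There is $c>0$ such that, for every
$\theta>0$ and $m\le2^{cn^\gamma}$, there is a $2^{cn^\gamma}$-secure generator with
output length $m$, seed length $O_\theta(n^{3-3\gamma})$, and running time
$m\cdot2^{\theta n^\gamma}$.
\end{corollary}

\begin{corollary}\label{cor:exp}
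Let $f$ be $2^{\Omega(n)}$-hard. There is $c>0$ such that, for every $m\le2^{cn}$, there
are $2^{cn}$-secure generators with output length $m$ and the following parameters.
\begin{enumerate}
\item Seed length $O(n\sqrt{n\log n})$ and running time $m\cdot2^{O(\sqrt{n\log n})}$.
\item If $f$ is hard for circuits: seed length $O_\theta(n)$ and running time
$m\cdot2^{\theta n}$, for any $\theta>0$, given a fixed public key of $O(n^2)$ bits. All
but a $2^{-n}$ fraction of the keys work.
\end{enumerate}
\end{corollary}

\subsection{Proof Idea: A Randomized Iterate with Geometric Offsets}

\paragraph{Iteration takes a maximum.}
When copies of $f$ run side by side, their entropy losses add up. When they run in
sequence, with hashing in between, the total loss is essentially the \emph{largest} loss
of a single step. This behavior of the randomized iterate is used
in~\cite{HHR06,HHR11,YGLW}. Iteration does not lengthen the input, but a maximum of $N$
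samples need not be concentrated. For example, a fraction $1/N$ of the inputs may have
far larger preimage sets than the rest.

\paragraph{Offsets make the maximum universal.}
Our main idea is to lose additional entropy on purpose. Each step erases $\xi$ spare
bits, where $\Pr[\xi\ge j]\approx2^{-j/\sigma}$. Let $\lambda\in[0,n]$ be the loss due to
$f$. For every $v\ge n$,
\begin{equation}\label{eq:idea}
\Pr[\lambda+\xi\ge v]\approx\E\bigl[2^{\lambda/\sigma}\bigr]\cdot2^{-v/\sigma}.
\end{equation}
Thus beyond $n$, the function $f$ affects the tail only through a multiplicative
constant. It takes $2^{O(n/\sigma)}=2^{O(L)}$ steps to reach this part of the tail. The
maximum is then Gumbel with width $\sigma$, and the constant only shifts it. The
underlying property of exponential shifts is classical; see~\cite{MPX} for an algorithmic
use. To keep the key short, we reuse hash functions recursively, as in Nisan's
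generator~\cite{Nis}.

\paragraph{Cancelling the location.}
Following Mazor and Zhang~\cite{MZ}, we hash the input of one call together with the
output of another. The number of pseudorandom bits in this hash is about
$\ell+d+\Lambda(u)-\Lambda(u')$, and a difference of two Gumbel variables has a logistic
law that we know explicitly. Hence, for each position of the hash, we know a lower bound
$\varphi_i$ on the probability that the symbol in that position is still pseudorandom.

As in~\cite{HRV,MP}, we extract position by position from $t$ independent copies. This
wastes about $\sqrt{\kappa t\varphi_i(1-\varphi_i)}$ symbols at position $i$. Since
$\varphi_i$ is close to $0$ or $1$ outside a window of $O(\sigma)$ bits, the total waste
is about $\sigma\sqrt{\kappa t}$ bits. It is covered by the gain $td$ once
$t\approx\kappa\sigma^2/d^2$. The extracted bits are fed back as new inputs, as
in~\cite{VZ}.

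\paragraph{A uniform reduction.}
The reduction cannot tell which of the $t$ symbols are pseudorandom, so it cannot sample
the obvious hybrids. We instead learn a simulator for the symbol. We need it to pass one
test that depends on the simulator itself: the value it considers least likely should
occur about as often as it predicts. The simulation lemma of Hu and Vadhan~\cite{HV}
supplies such a simulator.

\section{Preliminaries}

\subsection{The Goldreich--Levin Theorem over Large Fields}

The following form of the Goldreich--Levin theorem~\cite{GL} is derived from the binary
one in Appendix~\ref{app:gl}.

\begin{lemma}\label{lm:gl}
Let $q=2^L$. There is an algorithm that, given $\beta>0$ and oracle access to
$P:\F_q^k\to\F_q$, runs in time $\poly(k,L,1/\beta)$ and outputs a vector in $\F_q^k$.
Every $X$ with $|\Pr_\rho[P(\rho)=\langle\rho,X\rangle]-1/q|\ge\beta$ is output with
probability at least $1/(q\cdot\poly(k,L,1/\beta))$.
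\end{lemma}

\subsection{Uniform Leakage Simulation}

Let $(V,Z)$ be a random variable, where $V$ is a string and $Z$ lies in a set of size
$q$. A \emph{simulator} $s$ maps each value of $V$ to a probability vector on that set.
Let $\tilde Z$ be drawn from $s(V)$, independently of $Z$ given $V$. A \emph{test} $\tau$
maps a value of $V$ and a probability vector to $[-1,1]^q$. Writing $\mathbf e_z$ for the
point mass at $z$, define
\[
\score(s,\tau):=\E\bigl\langle s(V)-\mathbf e_Z,\ \tau(V,s(V))\bigr\rangle .
\]
We use the uniform Enhanced Regularity/Leakage-Simulation Lemma of~\cite{HV}, with
failure probability $1/3$.

\begin{lemma}[\cite{HV}]\label{lm:hv}
For every $\zeta\in(0,1/2)$ there is $\delta_0=\Omega(\zeta^2/\log q)$ with the following
property. Let $\cA$ be an algorithm that receives independent samples of
$(V,s(V),\tilde Z,Z)$, runs in time $T$, and outputs a test that can be evaluated in time
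$T$. There is an algorithm that uses $\cA$ as a subroutine, receives samples of $(V,Z)$,
runs in time $\poly(T,q,1/\zeta)$, and outputs a simulator $s$ that can be evaluated
within the same time. With probability at least $2/3$, this $s$ satisfies
\[
\Pr\bigl[\cA\text{ outputs a test $\tau$ with }\score(s,\tau)>\zeta\bigr]<1-\delta_0 .
\]
\end{lemma}

Since $\cA$ is used only as a subroutine, it may toss coins and call oracles.

\section{Regularization Lemma}\label{sec:reg}

In this section $n\ge2$ and $1\le L\le n$. For the rest of the paper,
\[
\sigma:=n/L,\qquad \ell:=60n,\qquad N:=2^{3L},\qquad \eta:=2^{-2L}.
\]

\begin{theorem}[Regularization Lemma]\label{thm:reg}
There is an oracle algorithm that, given a key $h$ of $12L\ell$ bits, computes a function
$F:\zo^\ell\to\zo^\ell$ in time $N\cdot\poly(n)$ with $N$ calls to $f$. For every
$f:\zo^n\to\zo^n$, all but a $2^{-n}$ fraction of the keys are \emph{good}, meaning that
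there is a function $\Lambda:\zo^\ell\to\{0,\dots,6n\}$ with the following properties.
\begin{enumerate}
\item For some $B>0$ and all integers $v$,
$\bigl|\Pr[\Lambda(U)<v]-\exp(-B2^{-v/\sigma})\bigr|\le4\eta$.
\item $\E\bigl[\,|F^{-1}(F(U))|\cdot2^{-\Lambda(U)}\bigr]\le3N$.
\item Every randomized algorithm $\cA$ yields an inverter $I$, which is given $h$, calls
$\cA$ once, takes additional time $N\cdot\poly(n)$, and satisfies
\[
\Inv_f(I)\ge\frac1N\,\E\bigl[2^{\Lambda(U)}\cdot\I[\cA(F(U))=U]\bigr].
\]
\end{enumerate}
\end{theorem}

\subsection{Construction}

Parse $u\in\zo^\ell$ as $(c,x,z)$, where $c\in\{1,\dots,2^{5n}\}$, $x\in\zo^n$, and
$z\in\zo^{54n}$. Let $\xi(c)$ be the largest $j\in\{0,\dots,5n\}$ with
$c\le2^{5n-j/\sigma}$. It can be computed exactly, by raising both sides to the power $n$.
For uniform $c$,
\begin{equation}\label{eq:xi}
\bigl|\Pr[\xi(c)\ge j]-2^{-j/\sigma}\bigr|\le2^{-5L}\qquad\text{for all integers }j\ge0 .
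\end{equation}
For $j\le5n$ this is a rounding error of at most $2^{-5n}$. For $j>5n$ the probability is
zero and $2^{-j/\sigma}\le2^{-5L}$. Define
\begin{align*}
F_0(u)&:=\bigl(c,\ f(x),\ z\text{ with its first $\xi(c)$ bits set to zero}\bigr),\\
\Lambda_0(u)&:=\bigl\lfloor\log|F_0^{-1}(F_0(u))|\bigr\rfloor=\lambda(x)+\xi(c),
\end{align*}
where $\lambda(x):=\lfloor\log|f^{-1}(f(x))|\rfloor\in\{0,\dots,n\}$.

The key consists of $3L$ polynomials $h_0,\dots,h_{3L-1}$ of degree at most $3$ over
$\F_{2^\ell}$. For a uniform key, these are independent $4$-wise independent hash
functions. Let
\[
F_{j+1}:=F_j\circ h_j\circ F_j,\qquad
\Lambda_{j+1}(u):=\max\bigl\{\Lambda_j(u),\ \Lambda_j(h_j(F_j(u)))\bigr\},
\]
and set $F:=F_{3L}$ and $\Lambda:=\Lambda_{3L}$. Thus $F$ consists of $N$ applications of
$F_0$ with hash functions in between, and $\Lambda(u)$ is the largest value of
$\Lambda_0$ on the $N$ inputs to $F_0$.

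\subsection{Analysis}

Define
\[
P_j(v):=\Pr[\Lambda_j(U)<v],\qquad
W_j:=\E\bigl[\,|F_j^{-1}(F_j(U))|\cdot2^{-\Lambda_j(U)}\bigr].
\]
Note that $W_0\le2$. The next lemma controls one level of the recursion.

\begin{lemma}\label{lm:level}
Fix $h_0,\dots,h_{j-1}$ such that $W_j\le2^{3n+2}$. Except with probability $2^{-n}/(3n)$
over $h_j$,
\begin{equation}\label{eq:level}
W_{j+1}\le2W_j+1\qquad\text{and}\qquad
|P_{j+1}(v)-P_j(v)^2|\le2^{-5n}\quad\text{for all integers }v .
\end{equation}
\end{lemma}

\begin{proof}
Let $p(y):=\Pr[F_j(U)=y]$. Since $\Lambda_j\le6n$, the collision probability satisfies
\[
\CP:=\sum_yp(y)^2=2^{-\ell}\,\E|F_j^{-1}(F_j(U))|\le2^{6n-\ell}W_j\le2^{-50n}.
\]

We start with the second claim, which is trivial unless $1\le v\le6n$. We have
\[
P_{j+1}(v)=\sum_y\Pr[F_j(U)=y,\ \Lambda_j(U)<v]\cdot\I[\Lambda_j(h_j(y))<v].
\]
Over $h_j$, this sum has mean $P_j(v)^2$ and, by pairwise independence, variance at most
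$\CP$. By Chebyshev's inequality, it deviates by more than $2^{-5n}$ with probability at
most $2^{-40n}$.

For the first claim, fix $u$ and let $y=F_j(u)$. The preimages of $F_{j+1}(u)$ are those
in $F_j^{-1}(y)$, together with those in $F_j^{-1}(y')$ for each $y'\ne y$ such that
$F_j(h_j(y'))=F_j(h_j(y))$. Weight the former by $2^{-\Lambda_j(u)}$ and the latter by
$2^{-\Lambda_j(h_j(y))}$. Both weights are at least $2^{-\Lambda_{j+1}(u)}$. Averaging over
$u$ gives $W_{j+1}\le W_j+Y$, where
\[
Y:=2^\ell\sum_{y\ne y'}p(y)p(y')\,\chi(h_j(y),h_j(y')),\qquad
\chi(a,a'):=2^{-\Lambda_j(a)}\,\I[F_j(a)=F_j(a')].
\]
Pairwise independence gives $\E Y\le2^\ell\,\E_{a,a'}\chi(a,a')=W_j$.

By $4$-wise independence, two terms of $Y$ are independent unless their index pairs
intersect. In the remaining cases we bound the covariance by the expected product and use
$\chi(a,a')\le\I[F_j(a)=F_j(a')]$. If the two ordered pairs share both indices, which can
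happen in two ways, the expected product of the $\chi$-factors is at most $\CP$, and the
weights sum to at most $\CP^2$. If they share exactly one index, which can happen in four
ways, the expected product is at most $\sum_yp(y)^3\le\CP^{3/2}$, and the weights sum to
at most $\CP$. Therefore
\[
\mathrm{Var}\,Y\le2^{2\ell}\bigl(2\,\CP^3+4\,\CP^{5/2}\bigr)\le6\cdot2^{-5n},
\]
and $Y>W_j+1$ has probability at most $6\cdot2^{-5n}$. The total failure probability is
at most $6\cdot2^{-5n}+6n2^{-40n}\le2^{-n}/(3n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
As long as \eqref{eq:level} holds, we have $W_j+1\le3\cdot2^j\le2^{3n+2}$, so
Lemma~\ref{lm:level} applies to the next level. Hence \eqref{eq:level} holds at all
$3L\le3n$ levels, except with probability $2^{-n}$. Fix such a key. Item~2 follows, since
$W_{3L}\le3N$.

\emph{Item 1.} Squaring at most doubles the distance between two numbers in $[0,1]$, so
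\[
|P_{3L}(v)-P_0(v)^N|\le N2^{-5n}\le\eta .
\]
Let $A:=\E_x[2^{\lambda(x)/\sigma}]\in[1,2^L]$ and $B:=NA$. Suppose that $v\ge n$, and put
$p:=A2^{-v/\sigma}\le1$. Conditioning on $x$ and applying \eqref{eq:xi} with
$j=v-\lambda(x)\ge0$ gives $|P_0(v)-(1-p)|\le2^{-5L}$. Hence
$|P_0(v)^N-(1-p)^N|\le N2^{-5L}=\eta$. Also $|(1-p)^N-e^{-Np}|\le1/N\le\eta$. Together,
\[
|P_{3L}(v)-\exp(-B2^{-v/\sigma})|\le3\eta\qquad\text{for }v\ge n .
\]
Both functions are nonnegative and nondecreasing in $v$. At $v=n$ the second is at most
$\exp(-2^{2L})\le\eta$, so the first is at most $4\eta$. This proves Item~1 for $v<n$ as
well.

\emph{Item 3.} Let $u_i(u)$ and $o_i(u)$ be the input and output of the $i$th application
of $F_0$ in the computation of $F(u)$. Let $T_i$ be the rest of the computation, so that
$F(u)=T_i(o_i(u))$.

On input $f(x)$, the inverter picks $i\in[N]$, $c$, and $z$ uniformly and forms
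$o=F_0(c,x,z)$, which requires only $f(x)$. It computes $\hat u=\cA(T_i(o))$ and outputs
the $x$-part of $u_i(\hat u)$. It succeeds whenever $o_i(\hat u)=o$.

Fix $i$ and the coins of $\cA$, and let $S$ be the set of $u$ with $\cA(F(u))=u$. For
$u\in S$ we have $u=\cA(T_i(o_i(u)))$. So $o_i$ is injective on $S$, and the inverter
succeeds whenever $o\in o_i(S)$. Since $o$ is distributed as $F_0(U)$, its success
probability is at least
\[
\sum_{u\in S}2^{-\ell}\,|F_0^{-1}(o_i(u))|\ \ge\
\E\bigl[2^{\Lambda_0(u_i(U))}\cdot\I[U\in S]\bigr].
\]
Average over $i$ and the coins, and use $\sum_i2^{\Lambda_0(u_i(u))}\ge2^{\Lambda(u)}$.
\end{proof}

\subsection{Cancelling the Location}

Define
\[
K(y):=-\log\Pr[F(U)=y],\qquad \psi(z):=\frac1{1+2^{z/\sigma}} .
\]

\begin{lemma}\label{lm:logistic}
Fix a good key and let $u,u'$ be independent and uniform. For every real $z$,
\[
\Pr\bigl[\Lambda(u)+K(F(u'))\ge\ell+z-5L-3\bigr]\ge\psi(z)-9\eta .
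\]
\end{lemma}

\begin{proof}
By Item~2 of Theorem~\ref{thm:reg} and Markov's inequality,
$K(F(u'))\ge\ell-\Lambda(u')-5L-2$ except with probability $\eta$. It remains to show that
$\Pr[\Lambda(u)-\Lambda(u')\ge z-1]\ge\psi(z)-8\eta$.

Let $Q,Q'$ be independent exponential variables with mean $1$, and put
$\Gamma:=\sigma\log(B/Q)$ and $\Gamma':=\sigma\log(B/Q')$. For integers $v$ we have
$\Pr[\lfloor\Gamma\rfloor<v]=\exp(-B2^{-v/\sigma})$. By Item~1, replacing $\Lambda(u)$ by
$\lfloor\Gamma\rfloor$, and then $\Lambda(u')$ by $\lfloor\Gamma'\rfloor$, changes the
probability in question by at most $4\eta$ each time. Finally,
\[
\Pr\bigl[\lfloor\Gamma\rfloor-\lfloor\Gamma'\rfloor\ge z-1\bigr]\ge
\Pr[\Gamma-\Gamma'\ge z]=\Pr[Q'/Q\ge2^{z/\sigma}]=\psi(z).\qedhere
\]
\end{proof}

\section{Pseudorandom Generators with Shorter Seeds}

We now prove Theorem~\ref{thm:main} and its corollaries. Fix the parameters of the
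theorem. Since $t=O(n^3)$ and $2^L\ge n^4$, we have $11t\le2^L$ for large $n$.

\subsection{Construction}

Let $q:=2^L$ and $k:=\lceil2\ell/L\rceil$. We view a pair of $\ell$-bit strings, padded
with zeros, as a vector in $\F_q^k$. For $i\in[k]$, put $z_i:=iL-\ell-6d$ and compute a
rational number $\varphi_i\ge0$ of $O(L)$ bits such that
\[
\psi(z_i)-10\eta\le\varphi_i\le\max\{0,\ \psi(z_i)-9\eta\}.
\]
Let $r_i$ be the largest integer with $\Pr[\Bin(t,\varphi_i)<r_i]\le2^{-\kappa}$, so that
$0\le r_i\le t$. Let $M_i$ be an $r_i\times t$ Vandermonde matrix over $\F_q$. Any $r_i$
of its columns are linearly independent. Therefore, if at least $r_i$ coordinates of a
random vector $\vec Z\in\F_q^t$ are uniform and independent of each other and of the
remaining coordinates, then $M_i\vec Z$ is uniform (cf.~\cite{CGH}). None of these objects
depends on $f$.

\begin{lemma}\label{lm:length}
If $C$ is large enough, then $L\sum_{i=1}^kr_i\ge t(\ell+d)$.
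\end{lemma}

The proof is a calculation, which we defer to Appendix~\ref{app:length}.

\paragraph{The generator.}
The key $h$ specifies $F$. The string $w$ consists of vectors
$\rho=(\rho_1,\dots,\rho_k)$ in $\F_q^k$ and strings $u^{(0)}_j,u^{(1)}_j\in\zo^\ell$ for
$j\in[t]$. Round $e=1,\dots,\lceil m/(td)\rceil$ proceeds as follows.
\begin{enumerate}
\item For $j\in[t]$ and $i\in[k]$, let $X_j:=\bigl(u_j^{(e)},F(u_j^{(e-1)})\bigr)$ and
$Z_{j,i}:=\langle\rho_i,X_j\rangle$.
\item For $i\in[k]$, let $O_i:=M_i\,(Z_{1,i},\dots,Z_{t,i})^{\mathsf T}$.
\item Write $O_1,\dots,O_k$ as one bit string. Use its first $t\ell$ bits as
$u_1^{(e+1)},\dots,u_t^{(e+1)}$, and output the next $td$ bits.
\end{enumerate}
The last step is possible by Lemma~\ref{lm:length}. The output is truncated to $m$ bits.
The length of $w$ is $k^2L+2t\ell=O(n\sigma+nt)$, which is $O(nt)$ because $t\ge\sigma$.
The running time is $m\cdot2^{O(L)}$. This proves Item~1 of Theorem~\ref{thm:main}.

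\subsection{A Single Symbol}

Fix a good key and a position $i\in[k]$. For independent uniform $u,u'$, let
\begin{equation}\label{eq:row}
X:=(u,F(u')),\qquad
V:=\bigl(F(u),\langle\rho_1,X\rangle,\dots,\langle\rho_{i-1},X\rangle\bigr),\qquad
Z:=\langle\rho_i,X\rangle .
\end{equation}
Let $\cE$ be the event that $\Lambda(u)+K(F(u'))\ge iL-12d$. It depends only on $X$. Since
$5L+3\le6d$, Lemma~\ref{lm:logistic} with $z=z_i$ gives
\begin{equation}\label{eq:event}
\Pr[\cE]\ge\varphi_i .
\end{equation}
On this event, no efficient algorithm can name a value that $Z$ tends to avoid.

\begin{lemma}\label{lm:symbol}
Suppose that a randomized algorithm $P$ satisfies, for uniform $\rho$,
\[
\Pr[\cE\text{ and }P(\rho,V)=Z]\le\Pr[\cE]/q-\beta .
\]
Then an inverter with oracle access to $P$ runs in time $\poly(2^d,1/\beta)$ and inverts
$f$ with probability at least $1/\poly(2^d,1/\beta)$.
\end{lemma}

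\begin{proof}
Fix $X$, the coins of $P$, and all of $\rho$ except $\rho_i$. This determines $V$ and
whether $\cE$ holds. With probability at least $\beta/2$ over these choices, $\cE$ holds
and $\Pr_{\rho_i}[P(\rho,V)=\langle\rho_i,X\rangle]\le1/q-\beta/2$. In that case
Lemma~\ref{lm:gl} recovers $X$ from $V$ and the vectors other than $\rho_i$.

Let $\cA$ be the algorithm that receives only $F(u)$, samples those vectors and the coins
of $P$, guesses the remaining $i-1$ symbols of $V$ uniformly, and runs this procedure.
For some $\beta'\ge1/\poly(2^d,1/\beta)$,
\[
\Pr[\cE\text{ and }\cA(F(u))=X]\ge2^{-(i-1)L}\beta' .
\]

Now condition on $u$ and the coins of $\cA$, which determine its output
$(\hat u,\hat y)$. The event above requires $\hat u=u$, $F(u')=\hat y$, and
$K(\hat y)\ge iL-12d-\Lambda(u)$. Since $u'$ is independent of what we conditioned on,
the conditional probability is at most $\I[\hat u=u]\cdot2^{\Lambda(u)+12d-iL}$. Comparing
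the two bounds,
\[
\E\bigl[2^{\Lambda(u)}\cdot\I[\hat u=u]\bigr]\ge2^{-12d}\beta' .
\]
Item~3 of Theorem~\ref{thm:reg} completes the proof, since $N\le2^{3d}$.
\end{proof}

\subsection{Extraction with a Uniform Reduction}

The next lemma holds for any random variable $(V,Z)$ with $Z\in\F_q$. We write
$(\vec V,\vec Z)$ for $t$ independent copies.

\begin{lemma}\label{lm:extract}
Let $M$ be an $r\times t$ matrix over $\F_q$ in which any $r$ columns are linearly
independent. Let $\eps_0\in(0,1]$ and $\delta\in(0,1/6]$, suppose that
$\Pr[\Bin(t,\varphi)<r]\le\eps_0/4$, and put $\zeta:=\eps_0/(8tq)$. There is an algorithm
that receives samples of $(V,Z)$ and oracle access to a distinguisher $D'$, runs in time
$\poly(t,q,|V|,1/\eps_0,1/\delta)$, and outputs either $\bot$ or a function $\Pi$ that can
be evaluated within the same time, such that:
\begin{enumerate}
\item with probability at least $1-\delta$, the output is $\bot$ or satisfies
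$\Pr[\Pi(V)=Z]\le\varphi/q-\zeta$;
\item if $\Pr[D'(\vec V,M\vec Z)=1]-\Pr[D'(\vec V,U)=1]\ge\eps_0$, then the output is
$\bot$ with probability at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simulator $s$, let $\Pi_s(v)$ be the first $z$ that minimizes $s(v)_z$, and let
\[
\mu(v):=q\min_zs(v)_z,\qquad\bar\mu:=\E\,\mu(V).
\]
Let $p_{\rm real}:=\Pr[D'(\vec V,M\vec Z)=1]$, and let $p_{\rm sim}$ be the same
probability when each symbol is drawn from the simulator instead. We first find a
simulator such that
\begin{equation}\label{eq:sim}
p_{\rm real}-p_{\rm sim}\le\eps_0/4\qquad\text{and}\qquad
\Pr[\Pi_s(V)=Z]\le\bar\mu/q+\zeta .
\end{equation}

Let $\tau_0(v,p):=-\mathbf e_z$, where $z$ is the first minimizer of $p_z$. Its score is
$\Pr[\Pi_s(V)=Z]-\bar\mu/q$, which exceeds $\zeta$ if the second condition fails.

For the first condition we use a random \emph{hybrid test}. Pick $j\in[t]$ uniformly. Fix
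samples of $(V,\tilde Z)$ in the coordinates before $j$, samples of $(V,Z)$ in the
coordinates after $j$, and the coins of $D'$. Let $\tau(v,p)_z$ be minus the output of
$D'$ when coordinate $j$ holds $(v,z)$ and $M$ is applied to the symbols. By telescoping,
the expected score of this test is $(p_{\rm real}-p_{\rm sim})/t$. If the first condition
fails, this exceeds $2\zeta$. The score is at most $1$, so it then exceeds $\zeta$ with
probability at least $\zeta$.

Let $\delta_0$ be as in Lemma~\ref{lm:hv} for accuracy $\zeta/2$. Let $\cA$ draw
$O(\zeta^{-1}\log(1/\delta_0))$ hybrid tests, add $\tau_0$, estimate all scores to within
$\zeta/4$ from fresh samples, and return the test with the largest estimate. If $s$
violates \eqref{eq:sim}, then with probability at least $1-\delta_0$ this test has score
greater than $\zeta/2$. So the simulator produced by Lemma~\ref{lm:hv} satisfies
\eqref{eq:sim} with probability at least $2/3$.

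Our algorithm computes this $s$ and estimates $\Pr[\Pi_s(V)=Z]$ to within $\zeta$, with
failure probability $\delta$. It outputs $\Pi_s$ if the estimate is at most
$\varphi/q-2\zeta$, and $\bot$ otherwise. Item~1 is immediate.

For Item~2, assume \eqref{eq:sim}. Then $p_{\rm sim}-\Pr[D'(\vec V,U)=1]\ge3\eps_0/4$. We
can sample from $s(v)$ by choosing a uniform symbol with probability $\mu(v)$, and a
symbol from a residual distribution otherwise. The number of coordinates in which the
first option is taken is distributed as $\Bin(t,\bar\mu)$. Given $\vec V$ and the set of
these coordinates, the product of $M$ with the simulated symbols is uniform whenever the
set has size at least $r$. Hence
\[
\frac{3\eps_0}4\le\Pr[\Bin(t,\bar\mu)<r]\le\frac{\eps_0}4+t\max\{\varphi-\bar\mu,0\},
\]
where the second inequality follows by coupling the two binomials trial by trial. Thus
$\bar\mu/q\le\varphi/q-4\zeta$, and \eqref{eq:sim} gives
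$\Pr[\Pi_s(V)=Z]\le\varphi/q-3\zeta$. So the algorithm outputs $\Pi_s$ with probability at
least $2/3-\delta\ge1/2$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove Item~2. Fix a good key. For a round $e$ and $0\le i\le k$, define
hybrid $(e,i)$ as follows. The output of the rounds before $e$ is uniform, and the strings
$u_j^{(e-1)}$ and $u_j^{(e)}$ are independent and uniform. In round $e$, the values
$O_1,\dots,O_i$ are computed as specified and $O_{i+1},\dots,O_k$ are uniform. Later rounds
run as specified.

Hybrid $(1,k)$ is the output of the generator. Hybrid $(e,0)$ has the same distribution
as hybrid $(e+1,k)$, and for the last round it is uniform. So, possibly after negating
$D$, there is a pair $(e,i)$ such that $D$ accepts hybrid $(e,i)$ with probability at least
$2\eps_0$ more than hybrid $(e,i-1)$, where $\eps_0:=\eps/(2mk)$. The reduction guesses the
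sign and the pair, losing a factor of $2mk$. Since $k=O(n)$, the assumption on $\eps$ gives
$2^{-\kappa}\le\eps_0/4$ for large $C$.

Given $\rho$, the $t$ rows of round $e$ are independent copies of \eqref{eq:row}. The
values $O_1,\dots,O_{i-1}$ and $F(u_j^{(e)})$ are determined by $\vec V$. Later rounds
depend on round $e$ only through $O_1,\dots,O_k$ and the values $F(u_j^{(e)})$. Hence there
is a distinguisher $D'_\rho$, computable with one call to $D$, whose advantage between
$(\vec V,M_i\vec Z)$ and $(\vec V,U)$ is at least $2\eps_0$ on average over $\rho$. Its
advantage is then at least $\eps_0$ for at least an $\eps_0$ fraction of the $\rho$.

Define $P(\rho,v)$ as follows. It runs the algorithm of Lemma~\ref{lm:extract} with
$M_i$, $\varphi_i$, $D'_\rho$, and $\delta:=\zeta\eps_0/8$, generating the samples of
$(V,Z)$ by itself. It outputs $\Pi(v)$ if the algorithm returns $\Pi$, and a uniform symbol
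otherwise. For fixed $\rho$ and a fixed result of the algorithm, consider
\[
\Pr[\cE\text{ and }P(\rho,V)=Z]-\Pr[\cE]/q .
\]
This is $0$ if the result is $\bot$. By \eqref{eq:event}, it is at most $-\zeta$ if the
result is a function with $\Pr[\Pi(V)=Z]\le\varphi_i/q-\zeta$. The remaining case has
probability at most $\delta$, and there it is at most $1$. The result differs from $\bot$
with probability at least $\eps_0/2$. So the average is at most
\[
-\zeta(\eps_0/2-\delta)+\delta\le-\zeta\eps_0/4 .
\]
Now apply Lemma~\ref{lm:symbol} with $\beta=\zeta\eps_0/4$. Since $n,t,k,q\le2^{O(d)}$, both
$1/\beta$ and the running time of $P$ are $\poly(2^d,m/\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We may assume that $\alpha$ is an integer with $1\le\alpha\le\sqrt n$. Take
$L=d=\lceil4\log n\rceil$ and $\kappa=\alpha L$, and include the key in the seed. Then
$t=O(\alpha n^2/\log^3n)$, and the generator runs in polynomial time. The quantity
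$Cmn2^{-\kappa}$ is negligible, so a polynomial-time distinguisher with non-negligible
advantage yields a polynomial-time inverter with non-negligible success probability.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:subexp} and~\ref{cor:exp}]
Put $\gamma=1$ in the exponential case, and take $d=\kappa=\lceil3cn^\gamma\rceil$. For
$m\le2^{cn^\gamma}$, a distinguisher that runs in time $2^{cn^\gamma}$ and has advantage
$2^{-cn^\gamma}$ yields an inverter with time $2^{O(cn^\gamma)}$ and success probability
$2^{-O(cn^\gamma)}$. The hidden constants do not depend on $L$. This contradicts the
hardness of $f$ when $c$ is small. It remains to choose $L$. Let $\theta'\le c$ be a
sufficiently small constant, depending on $\theta$.

For Corollary~\ref{cor:subexp}, take $L=\lceil\theta'n^\gamma\rceil$. Then
$t=O(n^{2-3\gamma}+n^{1-\gamma}\log n)$, so $nt+nL=O(n^{3-3\gamma})$ as $\gamma<1/2$. For
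Item~1 of Corollary~\ref{cor:exp}, take $L=\lceil\sqrt{n\log n}\rceil$, which gives
$t=O(\sqrt{n\log n})$. For Item~2, take $L=\lceil\theta'n\rceil$, which gives $t=O(1)$. Here
we fix a good key, and the inverter receives it as advice.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lm:gl}}\label{app:gl}

Let $\Tr:\F_q\to\F_2$ be the trace. By orthogonality of characters,
\[
\Pr_\rho[P(\rho)=\langle\rho,X\rangle]-\frac1q
=\frac1q\sum_{c\ne0}\E_\rho(-1)^{\Tr(cP(\rho))+\Tr\langle\rho,cX\rangle}.
\]
So for some $c\ne0$, the Boolean function $\rho\mapsto\Tr(cP(\rho))$ has correlation at
least $\beta$, in absolute value, with the $\F_2$-linear function
$\rho\mapsto\Tr\langle\rho,cX\rangle$. Guess $c$. In time $\poly(k,L,1/\beta)$, the
Goldreich--Levin algorithm~\cite{GL} produces a list that contains each such linear
function with probability at least $1/2$. Choose a random element of the list. Since the
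trace form is nondegenerate, the correct element determines $cX$ by linear algebra, and
hence $X$.\qed

\subsection{Proof of Lemma~\ref{lm:length}}\label{app:length}

Let $\Delta_i:=t\varphi_i-r_i$. It suffices to show that
\begin{equation}\label{eq:two}
L\sum_i\varphi_i\ge\ell+4d\qquad\text{and}\qquad L\sum_i\Delta_i\le3td .
\end{equation}

\paragraph{The expected length.}
Put $p_0:=\ell+6d$. Since $\psi$ is decreasing,
$L\sum_i\psi(z_i)\ge\int_L^{2\ell}\psi(p-p_0)\,\mathrm dp$. Since $\psi(z)+\psi(-z)=1$, the
same integral over $[0,2p_0]$ equals $p_0$. The interval $[0,L]$ contributes at most $L$ to
it, and $[2\ell,2p_0]$ contributes at most $12d\,\psi(54n)\le12d\,2^{-54L}\le1$. Passing
from $\psi(z_i)$ to $\varphi_i$ costs at most $10\eta kL\le1$. Hence
$L\sum_i\varphi_i\ge\ell+6d-L-2\ge\ell+4d$.

\paragraph{The waste at one position.}
Put $\nu_i:=\min\{|z_i|/\sigma,\,2L\}$. Then
\[
\pi_i:=\min\{\varphi_i,1-\varphi_i\}\le2^{-|z_i|/\sigma}+10\eta\le11\cdot2^{-\nu_i}.
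\]
We always have $\Delta_i\le t$. By Bernstein's inequality, $\Bin(t,\varphi_i)$ falls more
than $\sqrt{2\kappa t\pi_i}+\kappa$ below its mean with probability at most $2^{-\kappa}$.
Allowing for rounding,
\begin{equation}\label{eq:near}
\Delta_i\le\sqrt{22\kappa t}\cdot2^{-\nu_i/2}+2\kappa .
\end{equation}
If $\nu_i\ge2\log(11t)$, then $t\pi_i\le2^{-\nu_i/2}$, and we claim that
\begin{equation}\label{eq:far}
\Delta_i\le2\kappa/\nu_i .
\end{equation}
If $\varphi_i\le1/2$, this holds because $\Delta_i\le t\pi_i\le2^{-\nu_i/2}$. Otherwise, let
$j:=\lceil2\kappa/\nu_i\rceil$. At least $j$ of the $t$ trials fail with probability at most
$(t\pi_i)^j\le2^{-\kappa}$. So $r_i\ge t-j+1$, which gives \eqref{eq:far}.

\paragraph{The total waste.}
Let $z^*:=2\sigma\log(11t)$, and note that $z^*/\sigma\le2L$. By \eqref{eq:near} and
\eqref{eq:far}, $\Delta_i\le g(|z_i|)$ for the nonincreasing function
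\[
g(z):=\begin{cases}
\sqrt{22\kappa t}\cdot2^{-z/(2\sigma)}+2\kappa&\text{if }0\le z\le z^*,\\[2pt]
\min\{t,\ 2\kappa\sigma/z\}+\kappa/L&\text{if }z>z^*.
\end{cases}
\]
The $z_i$ are spaced $L$ apart and satisfy $|z_i|\le66n$. At most two of them have
$|z_i|<L$, and for these we use $\Delta_i\le t$. For the others,
$Lg(|z_i|)\le\int_{|z_i|-L}^{|z_i|}g$. Using $n=\sigma L\le\kappa\sigma$, we obtain
\[
L\sum_i\Delta_i\le2tL+2\int_0^{66n}g(z)\,\mathrm dz
\le2td+C'\bigl(\sigma\sqrt{\kappa t}+\kappa\sigma\log(2t)\bigr)
\]
for an absolute constant $C'$.

By \eqref{eq:t}, $\sigma\sqrt{\kappa t}\le td/\sqrt C$. Next, put $a:=\kappa\sigma/d\ge1$, so
that $t\ge Ca\log(2a)$. Since $t/\log(2t)$ is increasing for $t\ge2$, this gives
$t/\log(2t)\ge Ca/(2+\log C)$, that is, $\kappa\sigma\log(2t)\le td\,(2+\log C)/C$. For large
$C$, the term with $C'$ is therefore at most $td$. This proves \eqref{eq:two}.\qed

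\end{document}
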